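\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\Pv}{(\PP^N)^{\vee}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\SSup}{SS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coker}{coker}
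\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Varieties swept out by large linear spaces]{On varieties swept out by large linear spaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 14G17, 14J40}
\keywords{linear space, scroll, reflexivity, contact locus, positive characteristic}

\begin{document}

\begin{abstract}
We classify the smooth projective $n$-folds $X\subset\PN$ which are swept out by $m$-planes with $2m\geq n$, over an algebraically closed field of any characteristic. Such a variety is a scroll, a quadric of dimension $2m$, or the Grassmann variety $\Gr(1,\PP^{m+1})$. This extends a theorem of E.~Sato in characteristic zero. No separability is assumed: we prove that $X$ is automatically reflexive, and determine the normal bundles of the planes from the linearity of contact loci. In positive characteristic the bound $2m\geq n$ is optimal.
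\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PN$ be a smooth projective variety of dimension $n$, defined over an algebraically closed field $k$ of characteristic $p\geq 0$. For $m\geq 1$, a \emph{covering family of $m$-planes} on $X$ is an irreducible closed subvariety $Y\subset\Gr(m,\PN)$ such that the union of its members is $X$. We call $X$ a \emph{scroll} if it is a projective bundle over a smooth variety, possibly a point, and the fibers are linear in $\PN$.

\medskip
For $p=0$, the varieties having such a family with $2m\geq n$ are well understood. L.~Ein \cite{Ein2} and J.~A.~Wi\'sniewski \cite{Wis} treated planes with trivial normal bundle, and E.~Sato \cite{Sato} gave the classification: besides scrolls, only even-dimensional quadrics and Grassmann varieties of lines occur. C.~Novelli and G.~Occhetta \cite{NO} studied planes with nef normal bundle, including the case $n=2m+1$. The starting point of these works is the semipositivity of the normal bundle. It is either assumed, or obtained from generic smoothness of the map $\sU\to X$, where $\sU\subset Y\times X$ is the universal family.

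For $p>0$, the map $\sU\to X$ can be inseparable, and the normal bundle of a general member can have negative degree. There are even smooth hypersurfaces of general type of dimension $2m+1$ which are swept out by $m$-planes (Example~\ref{ex:fermat}). The problem is thus whether inseparable families give new varieties in Sato's range $2m\geq n$.

We show that they do not. Our first result concerns the \emph{conormal variety}
\[
\Con(X):=\overline{\{\,(x,\xi)\in X^{sm}\times\Pv \mid \xi \text{ is tangent to } X \text{ at } x\,\}}.
\]
Its image in $\Pv$ is the dual variety $X^*$, and its scheme-theoretic fiber $L_\xi\subset X$ over $\xi\in X^*$ is the \emph{contact locus} of $\xi$. One says that $X$ is \emph{reflexive} if $\Con(X)=\Con(X^*)$. This always holds for $p=0$, and often fails for $p>0$ (see \cite{Kle}).

\begin{thm}\label{thm:refl}
Let $X\subsetneq\PN$ be a smooth projective $n$-fold in characteristic $p\geq 0$ having a covering family of $m$-planes with $2m\geq n$. Then $X$ is reflexive. In particular, $L_\xi$ is a reduced linear space for every smooth point $\xi$ of $X^*$.
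\end{thm}

By intersecting these linear spaces with the given planes, we obtain our main result.

\begin{thm}\label{thm:main}
Let $X\subset\PN$ be a smooth projective $n$-fold in characteristic $p\geq 0$, and let $Y$ be a covering family of $m$-planes on $X$ with $2m\geq n$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is a scroll, and each member of $Y$ lies in a fiber.
\item[(b)] $n=2m$, and $X$ is a quadric hypersurface in a $\PP^{2m+1}\subset\PN$.
\item[(c)] $n=2m$, $X\simeq\Gr(1,\PP^{m+1})$, and $\sO_X(1)$ is the Pl\"ucker line bundle.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:free}
In the setting of Theorem~\ref{thm:main}, the normal bundle in $X$ of a general member of $Y$ is globally generated. In particular, $X$ is separably uniruled.
\end{cor}

For every $p>0$ and every $m\geq 1$, both assertions of Corollary~\ref{cor:free} fail in dimension $n=2m+1$ (Example~\ref{ex:fermat}).

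\medskip
The closest result that we know in positive characteristic is due to T.~Fedorov \cite{Fed}: a smooth non-degenerate variety with $\dim X^*\leq N-6$ is a scroll. A variety swept out by $m$-planes satisfies $\dim X^*\leq N-1-(2m-n)$, so that his theorem applies when $2m\geq n+5$. For $2m=n$, which is where (b) and (c) appear, $X^*$ can be a hypersurface. Our proof uses neither his theorem nor the classification in characteristic zero.

\medskip
We proceed in the following order. In \S2, we show that the hyperplane sections of $X$ have trivial monodromy, and deduce Theorem~\ref{thm:refl} from A.~Beilinson's theory of singular supports. In \S3, we prepare some lemmas on vector bundles on $\PP^m$. In \S4, we show that there are only three possibilities for the normal bundle of a general member of $Y$, provided that it lies in no larger linear space in $X$. In \S5, we recover $X$ from each of them, and give examples with $n=2m+1$.

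Throughout, $\PP(V)$ denotes the space of one-dimensional subspaces of $V$, and likewise for vector bundles.

\section{Reflexivity and linearity of contact loci}

Let $X\subsetneq\PN$ be smooth. We write $X_\xi$ for the section of $X$ by $\xi\in\Pv$, and $f:\mathcal{X}\to\Pv$ for the family of all these sections. The morphism $f$ is smooth and proper over $U:=\Pv\setminus X^*$. Hence, for a prime number $l\neq p$, the \'etale sheaves $R^if_*\FF_l$ are locally constant on $U$.

\subsection{Singular supports and conormal varieties}

For a bounded constructible complex $\sF$ of $\FF_l$-sheaves on a smooth variety $M$, Beilinson \cite{Bei} defined a closed conical subset $\SSup(\sF)\subset T^*M$, the \emph{singular support}. We write $\PP\SSup(\sF)\subset\PP(T^*M)$ for its projectivization. We need the following properties \cite[\S2 and \S\S3.2--3.3]{Bei}.

\begin{enumerate}
\item[(S1)] $\SSup$ commutes with restriction to open subsets. In a distinguished triangle, the singular support of each term is contained in the union of those of the other two.
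\item[(S2)] If $\iota:Z\hookrightarrow M$ is a smooth connected closed subvariety and $\sF\neq 0$ is a locally constant sheaf on $Z$, then $\SSup(\iota_*\sF)$ is the conormal bundle of $Z$.
\item[(S3)] Let $\Sigma\subset\PN\times\Pv$ be the incidence variety, with projections $q_1,q_2$. Under the canonical identifications $\PP(T^*\PN)=\Sigma=\PP(T^*\Pv)$, every $\sF$ on $\PN$ satisfies
\[
\PP\SSup(Rq_{2*}q_1^*\sF)=\PP\SSup(\sF).
\]
\end{enumerate}

\begin{prop}\label{prop:crit}
Assume that, for some prime $l\neq p$, all the sheaves $R^if_*\FF_l$ are constant on $U$. Then $X$ is reflexive.
\end{prop}

\begin{proof}
Applying (S2) and (S3) to the constant sheaf on $X$, we have
\begin{equation}\label{eq:SS}
\PP\SSup(Rf_*\FF_l)=\Con(X).
\end{equation}
Choose a smooth dense open subset $Z\subset X^*$ on which all $R^if_*\FF_l$ are locally constant. Then $M:=U\cup Z$ is open in $\Pv$. Let $j:U\to M$ and $\iota:Z\to M$ be the inclusions, and let $C^i$ be the constant sheaf on $M$ which agrees with $R^if_*\FF_l$ on $U$. We have exact sequences
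\begin{gather*}
0\to j_!j^*C^i\to C^i\to\iota_*\iota^*C^i\to 0,\\
0\to j_!j^*C^i\to (R^if_*\FF_l)|_M\to\iota_*\bigl((R^if_*\FF_l)|_Z\bigr)\to 0.
\end{gather*}
By (S1) and (S2), it follows that $\PP\SSup((Rf_*\FF_l)|_M)\subset\Con(X^*)$. Together with \eqref{eq:SS}, this shows that a dense open subset of $\Con(X)$ lies in $\Con(X^*)$. Both varieties are irreducible of dimension $N-1$, so they are equal.
\end{proof}

\subsection{Monodromy of hyperplane sections}

\begin{prop}\label{prop:mono}
Assume that $X$ has a covering family of $m$-planes with $n/2\leq m<n$. Then there is a prime $l\neq p$ such that all $R^if_*\FF_l$ are constant on $U$.
\end{prop}

\begin{proof}
Let $Y$ be such a family. If $\dim Y>n-m$, the members through any point of $X$ form a subset of positive dimension, which meets every ample divisor on $Y$. Some component of such a divisor is then again a covering family. Thus we may assume $\dim Y=n-m$, so that $\sU\to X$ is generically finite. Let $d$ be its degree, and take a prime $l\neq p$ not dividing $d$.

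The hyperplanes containing some member of $Y$ form a closed subset of dimension at most $(n-m)+(N-m-1)\leq N-1$. Let $U'\subset U$ be the complement of this subset in $U$. For $\xi\in U'$, the inverse image $\sU_\xi\subset\sU$ of $X_\xi$ is a $\PP^{m-1}$-bundle over $Y$. More precisely, the family $f':\mathcal{X}'\to U'$ of the $\sU_\xi$ factors through a projective bundle $\mathcal{X}'\to Y\times U'$. By the projective bundle formula and proper base change, the sheaves $R^if'_*\FF_l$ are constant.

For $\xi\in U'$, the section $X_\xi$ is smooth and connected, and the morphism of varieties $\sU_\xi\to X_\xi$ has degree $d$ by the projection formula. The pull-back $H^i(X_\xi,\FF_l)\to H^i(\sU_\xi,\FF_l)$ is therefore injective for $i=2n-2$. By Poincar\'e duality on $X_\xi$, it is injective for all $i$. Hence $(R^if_*\FF_l)|_{U'}$ is a locally constant subsheaf of a constant sheaf, and is constant. Since $\pi_1(U')\to\pi_1(U)$ is surjective, the assertion follows.
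\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
If $m=n$, then $X$ is linear, and hence reflexive. Otherwise we apply Propositions~\ref{prop:crit} and~\ref{prop:mono}. The last assertion holds because $\Con(X^*)$ is a bundle of linear subspaces of $\PN$ over the smooth locus of $X^*$.
\end{proof}

We shall also use the following observation of Ein \cite{Ein1}, which is valid in every characteristic.

\begin{lem}\label{lem:hess}
Assume that $L=L_\xi$ is a reduced linear space. Then the Hessian of $\xi|_X$ is a symmetric bilinear form $T_X|_L\times T_X|_L\to\sO_L(1)$ whose kernel at each point is $T_L$. In particular, if $L$ is a line, then $n$ is odd.
\end{lem}

\begin{proof}
Let $g$ be a local equation of $X_\xi$. The scheme $L$ is defined by $g$ and its first derivatives, so its tangent space is the kernel of the Hessian matrix of $g$. It follows that $N_{L/X}\simeq N_{L/X}^\vee(1)$. If $L$ is a line, this gives $2\deg N_{L/X}=n-1$.
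\end{proof}

\section{Properties of vector bundles on projective spaces}

We identify Chern classes on $\PP^m$ with integers. The first lemma is a case of the Cayley--Bacharach property \cite{GH}; we include an algebraic proof.

\begin{lem}\label{lem:CB}
Let $F$ be a vector bundle of rank $\mu\geq 1$ on $\PP^\mu$. If the zero scheme of some section of $F$ is a single reduced point $x$, then $c_1(F)\leq\mu$.
\end{lem}

\begin{proof}
The Koszul resolution $0\to\det F^\vee\to\dots\to F^\vee\to\sO\to k(x)\to 0$ represents a generator of the one-dimensional space $\Ext^\mu(k(x),\det F^\vee)$. Its image in $\Ext^\mu(\sO,\det F^\vee)$ is zero, since $\sO\to k(x)$ lifts to the resolution. By Serre duality, this means that every section of $\omega_{\PP^\mu}\otimes\det F=\sO(c_1(F)-\mu-1)$ vanishes at $x$. Hence $c_1(F)-\mu-1<0$.
\end{proof}

Set $H^i_*(F):=\bigoplus_t H^i(F(t))$. By Horrocks' theorem \cite{Hor}, which holds in any characteristic, a bundle $F$ on $\PP^m$ is a direct sum of line bundles if $H^i_*(F)=0$ for $0<i<m$. As a consequence, $F$ is such a sum as soon as its restriction to one $2$-plane is. We need the next simplest case.

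\begin{lem}\label{lem:horrocks}
Let $F$ be a vector bundle on $\PP^m$ such that
\[
F|_\Pi\simeq\Omega_\Pi(2)\oplus\sO_\Pi(1)^{\alpha}\oplus\sO_\Pi^{\beta}
\]
for some $2$-plane $\Pi$ and some $\alpha,\beta\geq 0$. Then, for $F'=F$ or $F'=F^\vee(1)$, there is an exact sequence
\begin{equation}\label{eq:syz}
0\to F'\to\sO(1)^{s}\oplus\sO^{t}\to\sO(2)\to 0\qquad\text{with } s\geq 3,\ t\geq 0.
\end{equation}
\end{lem}

\begin{proof}
Since $T_\Pi(-1)\simeq\Omega_\Pi(2)$, the bundle $F^\vee(1)$ also satisfies the assumption. Take a flag $\Pi=\PP^2\subset\PP^3\subset\dots\subset\PP^m$. Set $M^i_j:=H^i_*(F|_{\PP^j})$, and let $x_j$ be an equation of $\PP^{j-1}$ in $\PP^j$. We have exact sequences
\begin{equation}\label{eq:restr}
0\to M^i_j/x_jM^i_j\to M^i_{j-1}\to\ker\bigl(x_j:M^{i+1}_j(-1)\to M^{i+1}_j\bigr)\to 0.
\end{equation}
For $0<i<j$, the graded module $M^i_j$ has finite length. Hence it is zero if $x_j$ acts on it injectively or surjectively.

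The module $M^1_2$ has length one. If $m\geq 3$, then \eqref{eq:restr} shows that $M^1_3=0$ or $M^2_3=0$. By Serre duality, we may assume $M^2_3=0$ after replacing $F$ by $F^\vee(1)$. We claim that $M^i_j=0$ for $2\leq i<j\leq m$. Let $j\geq 4$, and assume the claim for $j-1$. By \eqref{eq:restr}, $x_j$ acts surjectively on $M^i_j$ for $2\leq i\leq j-2$, and injectively on $M^{j-1}_j$. This proves the claim.

It follows that $M^1_j/x_jM^1_j\simeq M^1_{j-1}$ for all $j\geq 3$. Thus $H^1_*(F)$ is generated by a single class in $H^1(F(-2))$, whose restriction to $\Pi$ is nonzero. Let $0\to F\to F''\to\sO(2)\to 0$ be the corresponding extension. Then $H^i_*(F'')=0$ for $0<i<m$, so $F''$ is a sum of line bundles. Its type is given by $F''|_\Pi\simeq\sO_\Pi(1)^{3+\alpha}\oplus\sO_\Pi^\beta$.
\end{proof}

In the next two lemmas, a lower bound on the number of sections takes the place of generic global generation.

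\begin{lem}\label{lem:triv}
Let $\sN$ be a vector bundle of rank $r$ on $\PP^m$ with $h^0(\sN)\geq r$. If $\sN$ is trivial on some line, then $\sN$ is trivial.
\end{lem}

\begin{proof}
Let $x$ be a point of that line. Then $\sN$ is trivial on a general line through $x$, so a section vanishing at $x$ is zero. Hence $H^0(\sN)\otimes\sO\to\sN$ is an isomorphism at $x$. Since $c_1(\sN)=0$, its determinant vanishes nowhere.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $\sN$ be a vector bundle of rank $m$ on $\PP^m$, $m\geq 2$, such that $\sN^\vee(1)$ is globally generated, $h^0(\sN)\geq m$, and $h^0(\sN(-1))=0$. Assume that $\sN|_\ell\simeq\sO_\ell(1)\oplus\sO_\ell^{m-1}$ for some line $\ell$. Then the kernel $\sK$ of $H^0(\sN)\otimes\sO\to\sN$ is isomorphic to $\sO(-1)$.
\end{lem}

\begin{proof}
Set $T:=H^0(\sN)$.

\emph{Step 1.} We show $\sK\neq 0$. Suppose $\sK=0$. Then $\dim T=m$, and the determinant of $T\otimes\sO\to\sN$ is a nonzero linear form $g_0$. Since $g_0$ vanishes to order at most one at every point, the cokernel is a line bundle $\sO_H(1-e)$ on the hyperplane $H=\{g_0=0\}$, for some integer $e$. As $H^1(\sO(e-1))=0$, the surjection $\sO(1-e)\to\sO_H(1-e)$ lifts to $\sN$. All global sections of $\sN$ map to zero in $\sO_H(1-e)$, so that $e\geq 2$. We obtain
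\[
0\to\sO(-e)\xrightarrow{(g_0,g_1,\dots,g_m)}\sO(1-e)\oplus\sO^m\to\sN\to 0,
\]
where $g_1,\dots,g_m$ have degree $e$. The forms $g_0,\dots,g_m$ have no common zero, so their syzygies are generated by the Koszul ones. Now $H^0(\sN^\vee(1))$ is the space of syzygies of degree $e+1$. Since $e+1<2e$, it is spanned by the $m$ Koszul syzygies of the pairs $(g_0,g_i)$. Being globally generated of rank $m$, the bundle $\sN^\vee(1)$ must then be trivial. This contradicts $c_1(\sN^\vee(1))=m-1>0$.

\emph{Step 2.} Let $\kappa\geq 1$ be the rank of the reflexive sheaf $\sK$. On a general line, $\sN$ has the same splitting type as on $\ell$. Hence the image of $T\otimes\sO$ in $\sN$ has $c_1\leq 1$, that is, $c_1(\sK)\geq -1$. No nonzero element of $T$ lies in the fiber $\sK_x\subset T$ for all general $x$. In particular, the rational map $x\mapsto\sK_x$ to the Grassmann variety is not constant. Hence $c_1(\sK)=-1$, and this map is given by linear forms in Pl\"ucker coordinates.

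Its image is therefore a linear subspace of the Grassmann variety. By the classical description of such subspaces, either all general $\sK_x$ contain a fixed subspace of dimension $\kappa-1$, or they all lie in a fixed subspace $T'\subset T$ of dimension $\kappa+1$. In the second case, $T'$ generates a subsheaf of $\sN$ of rank one with at least two independent sections. Its double dual is $\sO(b)\subset\sN$ with $b\geq 1$, contrary to $h^0(\sN(-1))=0$. In the first case we have $\kappa=1$, and so $\sK\simeq\sO(-1)$.
\end{proof}

\section{Normal bundles of general planes}

In this section, $X\subset\PN=\PP(V)$ is smooth, $Y$ is a covering family of $m$-planes, and
\[
1\leq r:=n-m\leq m.
\]
We fix a general member $P=\PP(\Lambda)$ of $Y$, set $\sN:=N_{P/X}$, and assume that
\begin{equation}\label{eq:max}
\text{$P$ is not contained in any $(m+1)$-plane lying in $X$.}
\end{equation}
In particular, $X\neq\PN$. Our goal is the following.

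\begin{thm}\label{thm:normal}
Either $\sN\simeq\sO_P^{r}$, or $r=m\geq 2$ and $\sN$ is isomorphic to $\Omega_P(2)$ or $T_P(-1)$.
\end{thm}

The Zariski tangent space of $Y$ at $P$ is a subspace of $H^0(\sN)$. Hence
\begin{equation}\label{eq:h0}
h^0(\sN)\geq\dim Y\geq r.
\end{equation}

\subsection{Contact loci on a general plane}

Set $Q:=V/\Lambda$, and let $W:=Q^\vee$ be the space of linear forms vanishing on $P$. We have an exact sequence
\begin{equation}\label{eq:normal}
0\to\sN(-1)\to Q\otimes\sO_P\to N_{X/\PN}(-1)|_P\to 0.
\end{equation}
Thus $E:=\sN^\vee(1)$ is a quotient of $W\otimes\sO_P$. For $\xi\in W$, let $Z(\xi)\subset P$ be the zero scheme of the induced section of $E$. We use the same letter for a nonzero linear form and its hyperplane. Let
\[
I:=\{\,(x,\xi)\in P\times\PP(W)\mid x\in Z(\xi)\,\},\qquad \pi:I\to\PP(W).
\]
By the dual of \eqref{eq:normal}, $I$ is the projective bundle $\PP(N_{X/\PN}^\vee(1)|_P)$ over $P$, which is the restriction of $\Con(X)\to X$ to $P$. Consequently
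\[
\pi^{-1}(\xi)=Z(\xi)=L_\xi\cap P\quad\text{as schemes.}
\]
The variety $\sU\times_X\Con(X)$ is irreducible, and dominates both $Y$ and $X^*$. As $P$ is general, a general point $\xi$ of $\pi(I)$ is therefore a smooth point of $X^*$. For such $\xi$, Theorem~\ref{thm:refl} shows that $L_\xi$, and hence $Z(\xi)$, is a reduced linear space. We denote the dimension of this general $Z(\xi)$ by $z$.

\begin{lem}\label{lem:fiber}
Let $\xi\in\pi(I)$ be any point such that $Z=Z(\xi)$ is a reduced linear space. Then there is an exact sequence of vector bundles
\[
0\to\sO_Z(1)^{m-\dim Z}\to E|_Z\to\coker(d\pi|_Z)\to 0.
\]
If $\xi$ is general in $\pi(I)$, then $a:=r-m+z\geq 0$ and
\begin{equation}\label{eq:split}
\sN|_Z\simeq\sO_Z(1)^{a}\oplus\sO_Z^{m-z}.
\end{equation}
\end{lem}

\begin{proof}
The derivative $\nabla\xi:T_P|_Z\to E|_Z$ of the section $\xi$ has kernel $T_xZ$ at every $x\in Z$. Hence it embeds $N_{Z/P}\simeq\sO_Z(1)^{m-\dim Z}$ as a subbundle of $E|_Z$. The tangent space of $I$ at $(x,\xi)$ consists of the pairs $(v,\xi')\in T_xP\oplus W/k\xi$ with $\nabla_v\xi+\xi'(x)=0$ in $E_x$. Since $W$ generates $E$, evaluation gives $\coker(d\pi|_Z)\simeq\coker(\nabla\xi)$.

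If $\xi$ is general, then $d\pi$ has rank $\dim I-z=\dim\pi(I)$ at every point of $Z$. Its image is thus the fixed space $T_\xi\pi(I)$, and its cokernel is a trivial bundle of rank $a$. The sequence splits, because $H^1(\sO_Z(1))=0$.
\end{proof}

\subsection{The case $z>0$}

A nonzero element of $H^0(\sN(-1))$ is a vector $u\in Q$ lying in every fiber of $\sN(-1)$. It defines an $(m+1)$-plane $P_u\supset P$, which is contained in the embedded tangent space of $X$ at each point of $P$.

\begin{lem}\label{lem:z2}
If $z\geq 2$, then $\sN$ is trivial.
\end{lem}

\begin{proof}
By \eqref{eq:split} and Horrocks' theorem, $\sN\simeq\sO_P(1)^a\oplus\sO_P^{m-z}$. Hence $H^1_*(\sN)=0$, and \eqref{eq:normal} gives $H^0(N_{X/\PN}(-j)|_P)=0$ for $j\geq 2$.

Suppose $a>0$, and take $0\neq u\in H^0(\sN(-1))$. Let $\mathcal{I}$ be the ideal sheaf of $X$ in $\PN$, and let $\mathcal{J}$ be that of $P$ in $P_u$. By the tangency, $\mathcal{I}\sO_{P_u}\subset\mathcal{J}^2$. If $\mathcal{I}\sO_{P_u}\subset\mathcal{J}^j$ with $j\geq 2$, then the induced map
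\[
N_{X/\PN}^\vee|_P=\mathcal{I}\otimes\sO_P\to\mathcal{J}^j/\mathcal{J}^{j+1}\simeq\sO_P(-j)
\]
is zero, and so $\mathcal{I}\sO_{P_u}\subset\mathcal{J}^{j+1}$. It follows that $P_u\subset X$, contrary to \eqref{eq:max}.
\end{proof}

If $z=1$, then $a=r-m+1$ is $0$ or $1$. We next consider the case $a=1$.

\begin{lem}\label{lem:noO1}
If $z=1$ and $r=m$, then $H^0(\sN(-1))=0$.
\end{lem}

\begin{proof}
Suppose $0\neq u\in H^0(\sN(-1))$. Take a general $(x,\xi)\in I$, and set $L:=L_\xi$. Since $L\cap P$ is a line and $n=2m$ is even, Lemma~\ref{lem:hess} shows that $L\not\subset P$.

We claim $L\subset P_u$. The vector $u$ defines a surjection $E\to\sO_P$. It sends $\xi$ to a constant, which is zero because $\xi$ vanishes at $x$. Hence $u$ annihilates the image of $\nabla\xi:T_xP\to E_x$. This image has dimension $m-1$, so its annihilator is spanned by $u$. On the other hand, for $v\in T_xP$ and $w\in T_xX$, the value of $\nabla_v\xi$ on the class of $w$ in $\sN_x$ is the Hessian of $\xi|_X$ evaluated at $(v,w)$. This is zero for $w\in T_xL$. Therefore $T_xL\subset T_xP_u$, which proves the claim.

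By \eqref{eq:max}, $P$ is an irreducible component of $X\cap P_u$. Since $x\in P$ is general, no other component passes through $x$. This is impossible, as $x\in L\subset X\cap P_u$ and $L\not\subset P$.
\end{proof}

\begin{prop}\label{prop:z1}
If $z=1$ and $r=m$, then $m\geq 2$ and $\sN\simeq T_P(-1)$.
\end{prop}

\begin{proof}
Take a general $(x,\xi)\in I$, and set $\ell:=Z(\xi)$. By \eqref{eq:split},
\begin{equation}\label{eq:line}
\sN|_\ell\simeq\sO_\ell(1)\oplus\sO_\ell^{m-1}.
\end{equation}
Hence $m\geq 2$ by Lemma~\ref{lem:noO1}. By \eqref{eq:h0} and Lemmas~\ref{lem:kernel} and~\ref{lem:noO1}, the kernel of $H^0(\sN)\otimes\sO_P\to\sN$ is $\sO_P(-1)$. Its inclusion is given by a linear map $\tau:\Lambda\to H^0(\sN)$, whose rank $s$ is at least $2$. If $s=m+1$, we get an injection of sheaves
\[
T_P(-1)=(\Lambda\otimes\sO_P)/\sO_P(-1)\to\sN.
\]
Both bundles have rank $m$ and $c_1=1$, so this is an isomorphism. It remains to exclude $s\leq m$.

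By \eqref{eq:normal}, sections of $\sN$ are linear maps $\Lambda\to Q$. Define $B:\Lambda\times\Lambda\to Q$ by $B(v,w):=\tau(v)(w)$. By the definition of $\tau$, we have $B(v,v)=0$. Thus $B$ is alternating, and factors through $\bigwedge^2(\Lambda/\ker\tau)$. Let $\hat x\in\Lambda$ represent $x$, and set
\[
A:=B(\Lambda,\hat x)\subset\sN(-1)_x\subset Q.
\]
As $x$ is general, $\dim A=s-1$. If $s=2$, then $A$ is the image of $\bigwedge^2(\Lambda/\ker\tau)$ and does not depend on $x$, contrary to Lemma~\ref{lem:noO1}. So $s\geq 3$.

Now suppose $s\leq m$, and consider the linear space
\[
M:=\PP(k\hat x+\ker\tau)\subset P,\qquad \mu:=\dim M=m+1-s\geq 1.
\]
We have $B(\Lambda,w)=A$ for all $w\in\hat x+\ker\tau$. Hence $A$ lies in the fiber of $\sN(-1)$ at a general point of $M$, and so at every point of $M$. In other words, $\sO_M(1)^{s-1}$ is a subbundle of $\sN|_M$. By \eqref{eq:line} and $s\geq 3$, it follows that $\ell\not\subset M$. Dually, we have an exact sequence
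\[
0\to F\to E|_M\to\sO_M^{s-1}\to 0,
\]
where $F$ has rank $\mu$ and $c_1(F)=m-1$. The image of $\xi$ in $H^0(\sO_M^{s-1})$ vanishes at $x$, and so is zero. Therefore $\xi|_M$ is a section of $F$. Its zero scheme is $\ell\cap M$, which is the reduced point $x$. Lemma~\ref{lem:CB} gives $m-1\leq m+1-s$, which contradicts $s\geq 3$.
\end{proof}

\subsection{The case $z=0$}

Here the general fibers of $\pi$ give no information on $\sN$, and we use special ones instead. Step 1 below follows an argument familiar from special Cremona transformations (cf.\ \cite{ESB}).

\begin{prop}\label{prop:z0}
If $z=0$, then $r=m$, and $\sN$ is one of the bundles in Theorem~\ref{thm:normal}.
\end{prop}

\begin{proof}
Since $a=r-m\geq 0$, we have $r=m$ and $\dim I=N-m-1=\dim\PP(W)$. A general fiber of $\pi$ is a reduced point. Hence $\pi$ is birational, and $c_m(E)=1$.

If $\pi$ is an isomorphism, then the projective bundle $I$ over $P$ has Picard number one, so $I=P$. In this case $E$ is the tautological quotient bundle $T_P(-1)$ of $\PP(W)\simeq P$. Thus $\sN\simeq\Omega_P(2)$, which is trivial when $m=1$. From now on, we assume that $\pi$ is not an isomorphism.

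\emph{Step 1.} We show that $\pi$ is generically a smooth blow-up with linear fibers. Let $h,\eta\in\Pic(I)$ be the pull-backs of the hyperplane classes of $P$ and $\PP(W)$. They form a basis of $\Pic(I)$. Since $\PP(W)$ is smooth, the exceptional locus of $\pi$ has pure codimension one, and its components together with $\eta$ form another basis. Hence the exceptional locus is a prime divisor $D$. A general member of $|h|$ is the strict transform of a hypersurface, so $h=b\eta-b'D$ with $b,b'\geq 0$. Comparing the two bases, we get $b'=1$.

The coordinates on $P$, multiplied by an equation of $D$, are thus pull-backs of forms $g_0,\dots,g_m$ of degree $b$ on $\PP(W)$. These forms vanish on the variety $S:=\pi(D)$, and their pull-backs generate $\sO_I(-D)$. If $\mathcal{I}_S$ is the ideal sheaf of $S$, then
\[
\sO_I(-D)=(g_0,\dots,g_m)\sO_I\subset\mathcal{I}_S\sO_I\subset\sO_I(-D).
\]
So $\pi$ factors through the blow-up of $\PP(W)$ along $S$. Over $\PP(W)\setminus\Sing S$, this blow-up is smooth, and $D$ dominates its exceptional divisor. There the morphism from $I$ to the blow-up contracts no divisor, and hence is an isomorphism.

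Take a smooth point $\xi\in S$, and set $Z:=Z(\xi)$. Then $Z\simeq\PP^j$ as a scheme, with $j=\operatorname{codim}S-1\geq 1$. Moreover $h|_Z=-D|_Z$ is the hyperplane class of $\PP^j$, so $Z$ is linear in $P$. As for any smooth blow-up, $\coker(d\pi|_Z)\simeq T_Z(-1)$. Since $H^1(\Omega_Z(2))=0$, Lemma~\ref{lem:fiber} yields
\[
E|_Z\simeq\sO_Z(1)^{m-j}\oplus T_Z(-1).
\]

\emph{Step 2.} If $j=1$, then $\sN$ is trivial on the line $Z$. It is then trivial by \eqref{eq:h0} and Lemma~\ref{lem:triv}. If $j\geq 2$, then
\[
E|_\Pi\simeq\Omega_\Pi(2)\oplus\sO_\Pi(1)^{m-j}\oplus\sO_\Pi^{j-2}
\]
for a $2$-plane $\Pi\subset Z$. By Lemma~\ref{lem:horrocks}, we have the sequence \eqref{eq:syz} with $s+t=m+1$, where $F'$ is $\sN$ or $E$.

If $F'=\sN$, then $c(E)=(1+h)^t/(1-h)$. Hence $2^t=c_m(E)=1$, so that $t=0$ and $\sN\simeq\Omega_P(2)$.

Let $F'=E$. The $s$ linear forms and $t$ quadrics in \eqref{eq:syz} have no common zero, and so form a regular sequence. Their syzygies of degree two involve only the linear forms. Thus all sections of $E$ lie in the kernel of $\sO(1)^s\to\sO(2)$, which has rank $m-t$. As $E$ is globally generated, $t=0$. Hence $E\simeq\Omega_P(2)$, that is, $\sN\simeq T_P(-1)$.
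\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
The cases $z=0$ and $z\geq 2$ are Proposition~\ref{prop:z0} and Lemma~\ref{lem:z2}. Let $z=1$. If $a=1$, we apply Proposition~\ref{prop:z1}. If $a=0$, then $\sN$ is trivial by \eqref{eq:h0}, \eqref{eq:split} and Lemma~\ref{lem:triv}.
\end{proof}

\section{Scrolls, quadrics, and Grassmann varieties}

We keep the setting of \S4, and go through the three cases of Theorem~\ref{thm:normal}. In characteristic zero, the next proposition is due to Ein \cite{Ein2} and Wi\'sniewski \cite{Wis}.

\begin{prop}\label{prop:scroll}
If $\sN$ is trivial, then $\sU\to X$ is an isomorphism. In particular, $X$ is a scroll over $Y$.
\end{prop}

\begin{proof}
By \eqref{eq:h0}, $Y$ is smooth of dimension $r$ at $P$, with tangent space $H^0(\sN)$. Hence $\sU\to X$ is \'etale along $P$, and so is separable.

Chern classes are constant in a family, so $c(N_{P_1/X})=1$ for every $P_1\in Y$. Suppose that two distinct members $P_1,P_2\in Y$ meet. Their scheme-theoretic intersection is a linear space $Z$ of some dimension $j<m$. The excess bundle $(N_{P_1/X}|_Z)/N_{Z/P_2}$ has rank $e=r-m+j\leq j$, and its total Chern class is $(1+h)^{-(m-j)}$, where $h$ is the hyperplane class. The excess intersection formula \cite[\S6.3]{Ful} gives
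\[
P_1\cdot P_2\cdot h^{m-r}=(-1)^e\binom{m-j+e-1}{e}\neq 0.
\]
But $P_1$ and $P_2$ are algebraically equivalent to $P$, so this number is $c_r(\sN)=0$. This is a contradiction. Thus $\sU\to X$ is bijective and separable. By Zariski's main theorem it is an isomorphism, and then $Y$ is smooth.
\end{proof}

\begin{prop}\label{prop:quadric}
If $m\geq 2$ and $\sN\simeq\Omega_P(2)$, then $X$ is a quadric in a $\PP^{2m+1}$.
\end{prop}

\begin{proof}
For $j\geq 1$, the Euler sequence gives
\[
0\to S^{j-1}\Lambda\otimes\sO_P(-j)\to S^j\Lambda\otimes\sO_P(1-j)\to S^j(\sN^\vee)(1)\to 0.
\]
Hence $h^0(S^j(\sN^\vee)(1))$ is $m+1$ for $j=0,1$, and is $0$ for $j\geq 2$. Filtering by the order of vanishing along $P$, we get $h^0(\sO_X(1))\leq 2m+2$. So $X$ is a hypersurface in a $\PP^{2m+1}$. Its degree $d$ satisfies $m+1-d=c_1(\sN)=m-1$, and so $d=2$.
\end{proof}

For the last case we project from $P$ (cf.\ \cite{NO}).

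\begin{prop}\label{prop:grass}
If $m\geq 2$ and $\sN\simeq T_P(-1)$, then $X\simeq\Gr(1,\PP^{m+1})$, and $\sO_X(1)$ is the Pl\"ucker line bundle.
\end{prop}

\begin{proof}
Let $\widetilde X\subset X\times\PP(Q)$ be the blow-up along $P$, with exceptional divisor $D$. The projection $g:\widetilde X\to\PP(Q)$ satisfies $g^*\sO(1)=h-D$, where $h$ is the hyperplane class of $X$. Each fiber of $g$ is embedded in $\PN$, and on it $D$ is linearly equivalent to $h$.

Let $G:=\Gr(1,P)$, with tautological subbundle $\sS\subset\Lambda\otimes\sO_G$. Since $\sN(-1)\simeq T_P(-2)$, the divisor $D=\PP(\sN(-1))$ is the flag variety $\PP(\sS)$, and $(h-D)|_D$ is the pull-back of $\det\sS^\vee$. So $g|_D$ is the composite of $D\to G$ and a finite morphism $G\to\PP(Q)$. In particular, the fibers of $g|_D$ are curves, and all fibers of $g$ have dimension at most two. For $\ell\in G$, let $\tilde\ell\subset D$ be the fiber over $\ell$.

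\emph{Step 1.} We show that each $\tilde\ell$ lies in a unique $2$-plane contained in a fiber of $g$. Since $N_{\tilde\ell/D}$ is trivial and $D\cdot\tilde\ell=1$, we have
\[
N_{\tilde\ell/\widetilde X}\simeq\sO(1)\oplus\sO^{2m-2}.
\]
For each $x\in\tilde\ell$, the deformations of $\tilde\ell$ through $x$ are therefore unobstructed and form a one-dimensional family. They are lines in the fiber of $g$ through $x$. They sweep out a cone with vertex $x$, which contains $\tilde\ell$ and is an irreducible component of this fiber. As there are only finitely many components, one of these surfaces has two distinct vertices, and so is a plane. The normal bundle of $\tilde\ell$ in any such plane is the unique subbundle $\sO(1)$ of $N_{\tilde\ell/\widetilde X}$. This gives the uniqueness.

\emph{Step 2.} Let $\sH\subset\Gr(2,\PN)\times\PP(Q)$ be the closed subscheme parametrizing the $2$-planes in fibers of $g$. No such plane $\Pi$ lies in $D$. Hence $\Pi\cap D$ is scheme-theoretically a line contracted by $g$, that is, one of the $\tilde\ell$. This defines a morphism $\sH\to G$, which is bijective by Step 1. Its differential at $\Pi$ is induced by the restriction
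\[
H^0(N_{\Pi/\widetilde X})\to H^0(N_{\Pi/\widetilde X}|_{\tilde\ell})=H^0(N_{\tilde\ell/D}).
\]
Since $N_{\Pi/\widetilde X}$ is trivial on $\tilde\ell$, we have $H^0(N_{\Pi/\widetilde X}(-1))=0$, so this restriction is injective. Thus $\sH\to G$ is a surjective closed immersion, and hence an isomorphism.

\emph{Step 3.} The universal plane over $\sH=G$ is $\PP(\sV)$ for a subbundle $\sV\subset V\otimes\sO_G$ of rank three. Projecting to $Q$, we get an exact sequence
\[
0\to\sS\to\sV\to\det\sS\to 0.
\]
It splits, because $\Ext^1(\det\sS,\sS)=H^1(G,\sS^\vee)=0$. The natural morphism $\PP(\sV)\to\widetilde X$ is surjective, as its image is irreducible and strictly contains $D$. The scheme-theoretic inverse image of $D$ is $\PP(\sS)$, which maps isomorphically onto $D$. So the fiber over a point of $D$ is one reduced point, and $\PP(\sV)\to X$ is birational.

On the other hand, let $\Lambda':=\Lambda\oplus ke_0$. Then
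\[
H^0(\sV^\vee)=\Lambda^\vee\oplus\textstyle\bigwedge^2\Lambda^\vee=\bigwedge^2\Lambda'^\vee .
\]
The complete linear system $|\sO_{\PP(\sV)}(1)|$ sends $(v,\omega)\in\sS_\ell\oplus\det\sS_\ell$ to the decomposable vector $v\wedge e_0+\omega$. It maps $\PP(\sV)$ birationally onto $\Gr(1,\PP(\Lambda'))$ in its Pl\"ucker embedding. The morphism $\PP(\sV)\to X$ is given by a base point free subsystem. Hence it factors through a linear projection $\Gr(1,\PP(\Lambda'))\to X$, which is finite and birational. As $X$ is smooth, this projection is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $r=n-m$. If $r=0$, then $X$ is linear and (a) holds. Let $r\geq 1$. The members of $Y$ contained in an $(m+1)$-plane lying in $X$ form a closed subset. If this subset is all of $Y$, there is a covering family $Y'$ of $(m+1)$-planes such that each member of $Y$ lies in a member of $Y'$. Since $2(m+1)>n$, the induction hypothesis gives (a) for $Y'$, and hence for $Y$. Otherwise, a general $P\in Y$ satisfies \eqref{eq:max}. We then conclude by Theorem~\ref{thm:normal} and Propositions~\ref{prop:scroll}, \ref{prop:quadric} and~\ref{prop:grass}.
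\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
In case (a), the normal bundle of a member $P$ is an extension of a trivial bundle by a sum of copies of $\sO_P(1)$, and this extension splits. If (a) does not hold, the proof above shows that the normal bundle of a general member is $\Omega_P(2)$ or $T_P(-1)$. All these bundles are globally generated. The lines in $P$ are therefore free, and $X$ is separably uniruled.
\end{proof}

We end with two known varieties which show that the bound $2m\geq n$ cannot be relaxed. Let $p>0$, and let $q>1$ be a power of $p$.

\begin{ex}\label{ex:fermat}
Let $X\subset\PP^{2m+2}$ be the Fermat hypersurface $\sum x_i^{q+1}=0$, which is smooth of dimension $2m+1$ (see \cite{Cheng} for its linear subspaces). There is an $m$-plane in $X$ through every point $x\in X$. To see this, consider forms $\beta(v,w)$ which are linear in $v$ and $q$-linear in $w$. On a space of dimension $2m$, any such form has a totally isotropic subspace of dimension $m$. Indeed, this condition is closed, and it holds for $\sum v_iw_i^q$, to which every non-degenerate form is equivalent by Lang's theorem. Now take $\beta=\sum v_iw_i^q$ on $k^{2m+3}$. It induces a form on
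\[
\{\,v\mid\beta(v,x)=\beta(x,v)=0\,\}/kx,
\]
a space of dimension at least $2m$. A totally isotropic subspace of dimension $m$ gives the required plane.

The normal bundle of every $m$-plane in $X$ has $c_1=m+1-q$. For $q>2m+2$, the canonical bundle of $X$ is ample, so $X$ is not separably uniruled.
\end{ex}

\begin{ex}\label{ex:wild}
Let $X\subset\PP^{m+1}\times\PP^{m+1}$ be the smooth divisor $\sum x_i^qy_i=0$, in the Segre embedding. It has dimension $2m+1$. Each fiber of the second projection is an $m$-plane with multiplicity $q$. These planes form a covering family, and their normal bundles have $c_1=1-q<0$. For $q\leq m+1$, the variety $X$ is Fano.
\end{ex}

\end{document}
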